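\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cG{\mathcal{G}}
\def\kg{\mathbf{k}}
\def\Kg{\mathbf{K}}
\def\xg{\mathbf{x}}
\def\vg{\mathbf{v}}
\def\ey{\mathbf{e}_y}
\def\xig{\boldsymbol{\xi}}
\def\eps{\varepsilon}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Dirac points and guided modes in a thin hexagonal domain:
a proof by reduction to the vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Subjects:} Analysis of PDEs, Spectral Theory\\

\noindent{\bf Abstract:} We give a short, self-contained proof of the four main
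theorems of Delourme and Fliss on the Neumann Laplacian in the
$\delta$-neighborhood of the honeycomb graph. They concern Dirac points, the
associated gaps, guided modes along a zigzag edge, and the dependence of these
modes on the position of the cut. We first show that the two-dimensional problem
is exactly equivalent to an equation with one unknown per vertex, which at
frequency $\omega$ is an $O(\omega\delta)$ perturbation of the tight-binding
equation. This takes only the Poincar\'e and trace inequalities and a Schur
complement. The Dirac points are then read on a $2\times2$ matrix, and the guided
modes follow from the intermediate value theorem. The proof also improves the
error $O(\sqrt\delta)$ to $O(\delta)$ and reaches frequencies of order $1/\delta$.

\section{Introduction}

Two spectral features single out the periodic media that have the symmetries of
graphene. In the bulk, two dispersion surfaces may meet conically, at a Dirac
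point. This has been established for Schr\"odinger operators \cite{FW,BC}, for
arrays of obstacles \cite{LLZ} and for high-contrast resonators
\cite{AFHLY,ALLSU}. When the medium is cut in the zigzag direction, waves may in
addition be guided by the cut, as was found for the tight-binding model in
\cite{Fujita,Nakada}.

Delourme and Fliss \cite{DF} proved that both phenomena occur, at arbitrarily
high frequencies, for the Neumann Laplacian in a thin neighborhood of the
honeycomb graph. They compute the spectrum of the limit quantum graph and return
to the thin domain through the convergence theory of \cite{Post}. Convergence of
eigenvalues does not by itself preserve a cone. For the Dirac points, they
therefore also decompose the operator according to the rotation, expand the
Bloch problem near a double eigenvalue, and approximate the eigenfunctions by
quasi-modes in order to show that the slope is not zero.

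The first aim of this paper is to replace these tools by one elementary
statement, Proposition~\ref{prop:red}. In each thin edge, the transverse mean of
a solution is exactly a sinusoid. Once it has been removed, what remains is a
\emph{regular} perturbation of the Dirichlet integral, whose kernel consists of
one constant per junction. A Schur complement then gives an exact equation on the
vertices, which is $C^1$-close to that of the graph. Thus the slope of the cone
is obtained together with the eigenvalue. No convergence theorem and no
quasi-mode is needed.

The second aim is to deduce the guided modes from the same statement. In
\cite{DF}, the suitable positions of the cut are the zeros of a characteristic
function, introduced following Gontier \cite{Gontier}, and they are counted by
continuation and monotonicity in the frequency. We keep this function, but work
at a fixed frequency and only compare its signs at the two ends of a period.

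Several of our ingredients come from earlier work. The reduction of a quantum
graph to its vertices is classical \cite{vonBelow}; see \cite{KP} for the
honeycomb. Transverse and junction means are the basic tools of
\cite{KZ,RS,Post}. For finite graphs, Grieser \cite{Grieser} treats the first
transverse mode exactly and obtains, by scattering theory, full expansions up to
frequencies of order $1/\delta$. Closest to Proposition~\ref{prop:red} are
\cite{CEK,CW}, where Dirichlet-to-Neumann maps of thin structures with resonant
junctions are reduced to vertex unknowns. Our $2\times2$ matrix plays the role
of the capacitance matrix of \cite{AFHLY,ALLSU}, and we deduce the circular shape
of the cone from rotation invariance as in \cite{BC}. None of these results is
used in the proofs, which rely only on textbook facts about Sobolev spaces,
self-adjoint operators and the Floquet--Bloch transform.

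Section~\ref{sec:model} describes the problem and states the theorems. The
reduction is carried out in Section~\ref{sec:red}. It is applied to the Dirac
points in Section~\ref{sec:dirac} and to the gaps and guided modes in
Section~\ref{sec:guided}.

\section{Model problem}\label{sec:model}

\subsection{Geometry of the domains}

We use the notation of \cite{DF}. Let $L=1/\sqrt3$ and
\[
\vg_1=\Big(\frac{\sqrt3}2,-\frac12\Big),\quad
\vg_2=\Big(\frac{\sqrt3}2,\frac12\Big),\quad
A=\Big(\frac L2,\frac12\Big),\quad B=\Big(-\frac L2,\frac12\Big).
\]
The honeycomb graph $\cG$ is the union of the translates by
$\Lambda=\Z\vg_1+\Z\vg_2$ of the three segments of length $L$ that join $A$ to
$B$, $B+\vg_1$ and $B+\vg_2$. The periodic domain is
\[
\Omega_\delta=\{\xg=(x,y)\in\R^2,\ d(\xg,\cG)<\delta\}.
\]
It is cut in the zigzag direction $\ey=\vg_2-\vg_1$, at the abscissa
\[
\alpha(t)=-L+t/2\quad(0\le t\le L),\qquad \alpha(t)=t-3L/2\quad(L\le t\le 2L),
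\]
so that $t$ is an arclength along $\cG$. Given $\mu>0$, let $d_\mu(\xg)=\mu$ if
$x<-L/2$ and $d_\mu(\xg)=1$ otherwise. The truncated domain
$\Omega^t_{\delta,\mu}$ is the interior of
\[
\{\xg\in\R^2,\ x>\alpha(t),\ d(\xg,\cG)<d_\mu(\xg)\,\delta\},
\]
and $\Gamma^\delta_t$ is the part of its boundary on the line $x=\alpha(t)$.
Three configurations are studied: the zigzag edge, $t=0$ and $\mu=1$
({\bf Case~1}); the zigzag edge with modified thickness, $t=0$ and $\mu>0$
({\bf Case~2}); and a cut at any position, $t\in[0,2L]$ and $\mu=1$
({\bf Case~3}).

\subsection{Mathematical formulation}

All the operators are defined by the quadratic form $\int|\nabla u|^2$. A
function is $\kg$-quasi-periodic if $u(\cdot+\vg)=e^{2i\pi\kg\cdot\vg}u$ for every
period $\vg$ of its domain. Let $A_\delta$ be the Neumann Laplacian in
$\Omega_\delta$. Its Floquet--Bloch fibers $A_\delta(\kg)$ act on
$\kg$-quasi-periodic functions. They have eigenvalues
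$\lambda_{\delta,1}(\kg)\le\lambda_{\delta,2}(\kg)\le\cdots$, which are continuous
in $\kg$ and periodic with respect to the dual lattice
$\Lambda^*=\{\kg,\ \kg\cdot\Lambda\subset\Z\}$. Modulo $\Lambda^*$, the vertices
of the Brillouin zone are $\pm\Kg$, where $\Kg=(0,2/3)$.

\begin{definition}[Dirac points]
The pair $(\Kg^*,\lambda^*)$ is a Dirac point of slope $\alpha^*>0$ if
$\lambda^*$ is an eigenvalue of $A_\delta(\Kg^*)$ of multiplicity two and if, for
some $m$,
\[
\begin{array}{|l}
\lambda_{\delta,m}(\Kg^*+\xig)=\lambda^*-\alpha^*|\xig|+o(|\xig|),\\[3pt]
\lambda_{\delta,m+1}(\Kg^*+\xig)=\lambda^*+\alpha^*|\xig|+o(|\xig|).
\end{array}
\]
\end{definition}

For $\beta\in[0,1/2]$, we denote by $N^t_{\delta,\mu}(\beta)$ the Neumann
Laplacian in $\Omega^t_{\delta,\mu}$, acting on the functions that satisfy
$u(\cdot+\ey)=e^{2i\pi\beta}u$ and are square integrable over one period. The
operator $D^t_{\delta,\mu}(\beta)$ is obtained by imposing instead the Dirichlet
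condition on $\Gamma^\delta_t$. The guided modes are the eigenfunctions of these
two operators.

\subsection{Main results}

For $n\in\N=\{0,1,\dots\}$, we set $\omega_n^*=(n+\frac12)\pi/L$ and
$\lambda_n^*=(\omega_n^*)^2$.

\begin{theorem}[Dirac points]\label{th:dirac}
There exist $c,C>0$ such that, whenever $(n+1)\delta\le c$, the operator
$A_\delta$ has Dirac points $(\pm\Kg,\lambda^*_{n,\delta})$, of slope
$\alpha^*_{n,\delta}$, with
\[
|\lambda^*_{n,\delta}-\lambda_n^*|+|\alpha^*_{n,\delta}-2\pi\omega_n^*|
\le C\lambda_n^*\,\delta .
\]
\end{theorem}

To describe the gaps, let $\rho=2\cos\pi\beta\in[0,2]$, so that $\rho>1$ for
$\beta<1/3$ and $\rho<1$ for $\beta>1/3$. For a constant $C_0>0$, we introduce
the intervals
\begin{align*}
I^n(\beta)&=\{\omega^2,\ n\pi<\omega L<(n+1)\pi,\ 3|\cos\omega L|<|1-\rho|\},\\
I^n_\delta(\beta)&=\{\omega^2\in I^n(\beta),\
3|\cos\omega L|<|1-\rho|-C_0(n+1)\delta\}.
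\end{align*}
The interval $I^n_\delta(\beta)$ increases to $I^n(\beta)$ as $\delta\to0$. It
contains $\lambda_n^*$ as soon as $C_0(n+1)\delta<|1-\rho|$.

\begin{theorem}[Gaps]\label{th:gap}
There is an absolute constant $C_0$ such that, for all $n$, $\delta$, $\beta$,
$t$ and $\mu$, the interval $I^n_\delta(\beta)$ meets the essential spectrum of
neither $N^t_{\delta,\mu}(\beta)$ nor $D^t_{\delta,\mu}(\beta)$.
\end{theorem}

\begin{theorem}[Guided modes, Cases 1 and 2]\label{th:case12}
Let $\mu>0$. Consider $N^0_{\delta,\mu}(\beta)$ if $\beta\in(1/3,1/2]$, and
$D^0_{\delta,\mu}(\beta)$ if $\beta\in[0,1/3)$. There exist $c,C>0$, depending
only on $\beta$ and $\mu$, such that for $(n+1)\delta\le c$ this operator has an
eigenvalue $\lambda\in I^n_\delta(\beta)$ with
$|\lambda-\lambda_n^*|\le C\lambda_n^*\,\delta$.
\end{theorem}

\begin{theorem}[Guided modes, Case 3]\label{th:case3}
Let $\beta\in[0,1/2)\setminus\{1/3\}$ and $\lambda\in I^n(\beta)$. Set $m=2n+1$
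if $\lambda\ne\lambda_n^*$, and $m=2n$ if $\lambda=\lambda_n^*$. For each of the
families $N^t_{\delta,1}(\beta)$ and $D^t_{\delta,1}(\beta)$, there are distinct
points $t_1,\dots,t_m\in(0,L)\cup(L,2L)$ such that, for $\delta$ small enough,
$\lambda$ is an eigenvalue for $m$ values $t_{\delta,j}=t_j+O(\delta)$ of $t$.

If $\lambda=\lambda_n^*$, the limits $t_j$ are the points
\begin{equation}\label{eq:tstar}
\frac{lL}{2n+1},\qquad 0<l<4n+2,\quad l\ne2n+1.
\end{equation}
Here the integer $l$ is even for $D$ with $\beta<1/3$ and for $N$ with
$\beta>1/3$, and odd in the two other cases. In particular, the limits do not
depend on $\beta$ on either side of $1/3$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1--2.4 of \cite{DF}. The first three are
stated there for $n\le M_\delta$, where $M_\delta\to\infty$, and the error in the
third is $C(n,\beta,\mu)\sqrt\delta$. One may take
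$M_\delta=\lfloor\delta^{-1/2}\rfloor$ throughout. In the fourth, here as in
\cite{DF}, the threshold on $\delta$ depends on $\lambda$.
\end{remark}

\section{Reduction to the vertices of the graph}\label{sec:red}

\subsection{Thin networks}

We consider a graph of bounded degree, periodic with respect to $\Lambda$ or to
$\Z\ey$. Each edge $e$ has ends $M_e^\pm$, a length $L_e$ and a weight $w_e$, the
last two lying in a fixed compact subset of $(0,\infty)$. A \emph{thin network}
is a periodic domain made of the following pieces:
\begin{itemize}
\item for each edge, a rectangle $(0,\ell_e)\times(-w_e\delta,w_e\delta)$ with
$\ell_e=L_e+O(\delta)$, whose longitudinal variable is denoted by $s$;
\item for each vertex $M$, a junction $J_M=M+\delta\hat J_M$, to which the ends
of the adjacent rectangles are attached.
\end{itemize}
A Dirichlet condition may be imposed on a boundary segment of some junctions. The
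corresponding vertices are called \emph{clamped}, and the others \emph{free}. The
sets $\hat J_M$ are bounded connected Lipschitz domains. Together with their
attaching and Dirichlet segments, they are taken from a finite list independent
of $\delta$.

For small $\delta$, the domains $\Omega_\delta$, $\Omega^0_{\delta,\mu}$ and
$\Omega^t_{\delta,1}$ are thin networks, the last one uniformly for $t$ in a
compact subset of $(0,L)\cup(L,2L)$. It suffices to count the points where the
cut meets $\cG$ as vertices, and to cut each fattened edge at distance
$2\max(1,\mu)\delta$ from its two ends. In the same way, any interior point of an
edge may be declared a free vertex of degree two.

From now on, sums and integrals are taken over one period. We fix one
\emph{reference vertex} in each class of translates: $A$ and $B$ for
$\Omega_\delta$, and the vertices with $-1/2<y\le1/2$ for the truncated domains,
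where $\kg=\beta\ey$. Let $V_\kg$ be the space of $\kg$-quasi-periodic $H^1$
functions that vanish on the Dirichlet segments, and let
\[
\fa(u,v)=\int\big(\nabla u\cdot\nabla\bar v-\omega^2u\bar v\big),
\qquad u,v\in V_\kg .
\]
The kernel of $\fa$ is the eigenspace of the Laplacian for $\omega^2$. Let
$\ell^2_\kg$ be the space of square summable $\kg$-quasi-periodic functions on the
vertices that vanish at the clamped ones. By restriction to the free reference
vertices, it is identified with a space $\ell^2$ independent of $\kg$. For
$u\in V_\kg$, we denote by $\Pi u\in\ell^2_\kg$ the family of the means of $u$
over the free junctions.

\subsection{The limit operator}

If $-f''=\omega^2f$ on $(0,\ell)$ and $\sin\omega\ell\ne0$, then $f$ is determined
by its end values, and
\begin{equation}\label{eq:der}
f'(0)=\omega\,\frac{f(\ell)-f(0)\cos\omega\ell}{\sin\omega\ell},\qquad
f'(\ell)=\omega\,\frac{f(\ell)\cos\omega\ell-f(0)}{\sin\omega\ell}.
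\end{equation}
Integrating by parts gives
$\int_0^\ell(|f'|^2-\omega^2|f|^2)=\omega\,h_{\omega\ell}(f(0),f(\ell))$, where
\[
h_\theta(a,b)=\frac{(|a|^2+|b|^2)\cos\theta-2\,\mathrm{Re}(a\bar b)}{\sin\theta}
=\frac{|a-b|^2}2\cot\frac\theta2-\frac{|a+b|^2}2\tan\frac\theta2 .
\]
The last expression shows that
\begin{equation}\label{eq:mono}
\partial_\theta h_\theta(a,b)\le-\tfrac12(|a|^2+|b|^2).
\end{equation}
When the numbers $\sin\omega L_e$ stay away from zero, we define a bounded
self-adjoint operator $T_0=T_0(\omega,\kg)$ on $\ell^2_\kg$ by
\[
\langle T_0U,U\rangle=\sum_e w_e\,h_{\omega L_e}\big(U(M_e^-),U(M_e^+)\big).
\]
Explicitly, at a free vertex $M$,
\begin{equation}\label{eq:T0}
(T_0U)(M)=\sum_{e=[M,M']}w_e\,\frac{U(M)\cos\omega L_e-U(M')}{\sin\omega L_e}.
\end{equation}
Extend $U$ to the edges as a solution of $-f''=\omega^2f$. By \eqref{eq:der}, the
equation $T_0U=0$ is the Kirchhoff condition: at each free vertex, the weighted
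sum of the outgoing derivatives of $f$ vanishes. We call such a function $f$ a
\emph{graph mode}.

\subsection{The exact vertex equation}

\begin{proposition}\label{prop:red}
Let $\sigma>0$. There exist $\eps_0,C>0$, depending only on $\sigma$ and on the
bounds and shapes that define the network, such that the following holds when
\[
\omega\ge1,\qquad|\kg|\le1,\qquad\inf_e|\sin\omega L_e|\ge\sigma,\qquad
\eps:=2\omega\delta\le\eps_0 .
\]
\begin{enumerate}
\item[(i)] For each $U\in\ell^2_\kg$, there is a unique $u_U\in V_\kg$ such that
$\Pi u_U=U$ and $\fa(u_U,v)=0$ for all $v\in\ker\Pi$.
\item[(ii)] The formula $\langle T_\delta U,U\rangle=\eps^{-1}\fa(u_U,u_U)$ defines
a bounded self-adjoint operator, and $\Pi$ is an isomorphism from $\ker\fa$ onto
$\ker T_\delta$.
\item[(iii)] As an operator on $\ell^2$, $T_\delta$ is smooth in $(\omega,\kg)$
and continuous in the lengths $\ell_e$, and
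\[
\|T_\delta-T_0\|+\|\nabla_{\omega,\kg}(T_\delta-T_0)\|\le C\eps .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1. Removal of the transverse mean.} Let $\psi$ be the continuous
function that is affine in $s$ on each rectangle and equals $2\pi\kg\cdot\vg$ on
$J_M+\vg$, for each reference vertex $M$ and each period $\vg$. Its gradient is
periodic, uniformly bounded, linear in $\kg$, and zero on the junctions. We write
$u\in V_\kg$ as
\[
u=f+e^{i\psi}z,
\]
where $f$ is the transverse mean $f_e(s)$ of $u$ on each rectangle, and $f=0$ on
the junctions. Then $z$ lies in the space $Z$ of periodic functions that are
$H^1$ on each piece, with square summable norms, and that
\begin{itemize}
\item have zero transverse mean in the rectangles,
\item have a constant jump across each end of each rectangle,
\item vanish on the Dirichlet segments.
\end{itemize}
This space depends on neither $\omega$ nor $\kg$, and $\Pi z=\Pi u$ in $\ell^2$.
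Let $z_e^\pm$ be the means of $e^{i\psi}z$ over the two ends of the rectangle $e$,
the traces being taken from the junctions. Matching the traces shows that
$u\mapsto(f,z)$ is a bijection from $V_\kg$ onto the pairs in
$\big(\bigoplus_eH^1(0,\ell_e)\big)\times Z$ that satisfy
\begin{equation}\label{eq:match}
f_e(0)=z_e^-,\qquad f_e(\ell_e)=z_e^+ .
\end{equation}
Since $z$ and $\partial_sz$ have zero transverse mean, there are no cross terms in
\[
\fa(u,u)=2\delta\sum_ew_e\int_0^{\ell_e}\big(|f_e'|^2-\omega^2|f_e|^2\big)
+\int\big(|\nabla z+iz\nabla\psi|^2-\omega^2|z|^2\big),
\]
where $\nabla z$ is taken piece by piece.

The pairs with $z=0$ and $f_e\in H^1_0(0,\ell_e)$ belong to $\ker\Pi$. Testing
against them, we see that the condition in (i) forces $-f_e''=\omega^2f_e$. As
$\omega\ell_e=\omega L_e+O(\eps)$, we have $|\sin\omega\ell_e|\ge\sigma/2$ for
small $\eps_0$. Hence each $z\in Z$ determines exactly one such $f$ through
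\eqref{eq:match}. For the corresponding $u$, and for \emph{every}
$v=\tilde f+e^{i\psi}\tilde z\in V_\kg$, an integration by parts on the edges gives
$\fa(u,v)=\fb(z,\tilde z)$. Here $\fb$ is the Hermitian form
\begin{equation}\label{eq:b}
\fb(z,z)=\int\big(|\nabla z+iz\nabla\psi|^2-\omega^2|z|^2\big)
+\eps\sum_ew_e\,h_{\omega\ell_e}(z_e^-,z_e^+).
\end{equation}

{\bf Step 2. A regular perturbation.} We equip $Z$ with the norm given by
$\|z\|_Z^2=\int|\nabla z|^2+\|\Pi z\|^2$. Then
\begin{equation}\label{eq:poincare}
\delta^{-2}\int|z|^2+\sum_e\big(|z_e^-|^2+|z_e^+|^2\big)\le C\|z\|_Z^2 .
\end{equation}
On the rectangles, this is the Poincar\'e--Wirtinger inequality in the transverse
variable. On the junctions, it follows from the Poincar\'e and trace inequalities
on the fixed domains $\hat J_M$, because means and Dirichlet integrals are
invariant under dilations of the plane. On a clamped junction, the Dirichlet
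condition takes the place of the mean.

Thus $Z$ is a Hilbert space. It is the orthogonal sum of $Y=\{z\in Z,\ \Pi z=0\}$
and of the space $X\simeq\ell^2$ of the functions that are constant on each free
junction and zero elsewhere. The form $\int|\nabla z|^2$ is that of the
orthogonal projection onto $Y$. By \eqref{eq:poincare}, the other terms of
\eqref{eq:b} are bounded by $C(\delta+\omega^2\delta^2+\eps)\|z\|_Z^2$, and so are
their first derivatives in $(\omega,\kg)$. Since $\omega\ge1$, the form $\fb$ is
therefore represented on $X\oplus Y$ by
\[
\begin{pmatrix}0&0\\0&I\end{pmatrix}+P,\qquad
\|P\|+\|\nabla_{\omega,\kg}P\|\le C\eps ,
\]
where $P$ is self-adjoint and smooth in $(\omega,\kg)$.

{\bf Step 3. Schur complement.} By Step 1, the problem in (i) amounts to finding
$z=U+\zeta$, with $\zeta\in Y$, such that $(I+P_{YY})\zeta=-P_{YX}U$. For small
$\eps_0$, it has a unique solution, and
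\begin{equation}\label{eq:schur}
\eps\,T_\delta=P_{XX}-P_{XY}(I+P_{YY})^{-1}P_{YX}.
\end{equation}
Moreover, $\fa(u_U,v)=\eps\langle T_\delta U,\Pi v\rangle$ for all $v\in V_\kg$,
the map $\Pi$ is onto, and every $u\in\ker\fa$ equals $u_{\Pi u}$. This proves (i)
and (ii).

The last term of \eqref{eq:schur} is $O(\eps^2)$. For $z=U\in X$, we have
$\nabla z=0$, $z\nabla\psi=0$ and $z_e^\pm=U(M_e^\pm)$. Hence \eqref{eq:b} and
$\ell_e=L_e+O(\delta)$ give $P_{XX}=\eps T_0+O(\eps^2)$. Both estimates also hold
for the first derivatives, and dividing by $\eps=2\omega\delta$ gives the bound in
(iii). Finally, if the lengths $\ell_e$ vary, a dilation of $s$ keeps the spaces
$X$ and $Y$ fixed. The form $\fb$ then varies continuously and remains coercive
on $Y$, so its Schur complement $\eps T_\delta$ varies continuously.
\end{proof}

\section{Dirac points of the operator $A_\delta$ (proof of
Theorem~\ref{th:dirac})}\label{sec:dirac}

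Let $W_n=\{\omega,\ |\omega-\omega_n^*|\le\pi/(4L)\}$. If $(n+1)\delta$ is small,
Proposition~\ref{prop:red} applies to $\Omega_\delta$ for all $\omega\in W_n$, with
$\sigma=1/\sqrt2$. In the coordinates $(U(A),U(B))$, formula \eqref{eq:T0} reads
\begin{equation}\label{eq:bloch}
\sin(\omega L)\,T_0=
\begin{pmatrix}3\cos\omega L&-F\\-\bar F&3\cos\omega L\end{pmatrix},\qquad
F(\kg)=1+e^{2i\pi\kg\cdot\vg_1}+e^{2i\pi\kg\cdot\vg_2}.
\end{equation}
Consequently, with errors measured in the $C^1$ norm,
\begin{equation}\label{eq:pq}
\sin(\omega L)\,T_\delta=\begin{pmatrix}p&-q\\-\bar q&\tilde p\end{pmatrix},
\qquad p=3\cos\omega L+O(\eps),\quad q=F(\kg)+O(\eps).
\end{equation}

\paragraph{Step 1. Symmetries.} The operator $T_\delta$ is defined in terms of
$V_\kg$, $\fa$ and $\Pi$ only. It is therefore $\Lambda^*$-periodic in $\kg$, and
its quadratic form is invariant under complex conjugation and under the
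isometries of $\cG$.

The map $u\mapsto\overline{u(A+B-\cdot)}$ preserves $V_\kg$ and exchanges $A$ and
$B$. Hence $\tilde p=p$, and the matrix in \eqref{eq:pq} has eigenvalues
$p\pm|q|$.

Let $R$ be the linear rotation of angle $2\pi/3$. The map
$u\mapsto u(A+R^{-1}(\cdot-A))$ sends $V_\kg$ onto $V_{R\kg}$. It leaves $U(A)$
unchanged and multiplies $U(B)$ by $e^{2i\pi\kg\cdot\vg_2}$, because
$A+R^{-1}(B-A)=B+\vg_2$. Thus
\[
p(\omega,R\kg)=p(\omega,\kg),\qquad
e^{2i\pi\kg\cdot\vg_2}q(\omega,R\kg)=q(\omega,\kg).
\]
Now $R\Kg-\Kg\in\Lambda^*$ and $\Kg\cdot\vg_2=1/3$. It follows that
$q(\omega,\Kg)=0$, and that $p(\omega,\Kg+\xig)$ and $|q(\omega,\Kg+\xig)|^2$ are
invariant under $\xig\mapsto R\xig$. An $R$-invariant linear form on $\R^2$ is
zero, and an $R$-invariant quadratic form is a multiple of $|\xig|^2$. Hence, for
all $\omega\in W_n$,
\begin{equation}\label{eq:sym}
q(\omega,\Kg)=0,\qquad\nabla_\kg p(\omega,\Kg)=0,\qquad
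|\xig\cdot\nabla_\kg q(\omega,\Kg)|=\gamma(\omega)|\xig| .
\end{equation}
Since $F(0,k_y)=1+2\cos\pi k_y$, taking $\xig=\ey$ and using \eqref{eq:pq} gives
$\gamma=\sqrt3\,\pi+O(\eps)$.

\paragraph{Step 2. The cone.} By \eqref{eq:pq}, $|\partial_\omega p|\ge1$ and
$|\partial_\omega q|\le1/2$ on $W_n$, and $p$ takes the values
$\pm3/\sqrt2+O(\eps)$ at the two ends of $W_n$. For $\kg=\Kg+\xig$ with $\xig$
small, each of the functions $\omega\mapsto p\pm|q|$ is thus strictly monotone,
with slope at least $1/2$ in modulus, and has exactly one zero
$\omega_\pm(\xig)\in W_n$. By Proposition~\ref{prop:red}(ii), the numbers
$\omega_\pm(\xig)^2$ are, with multiplicity, all the eigenvalues of $A_\delta(\kg)$
whose square root lies in $W_n$.

At $\xig=0$, the two zeros coincide with the zero
$\omega_\delta=\omega_n^*+O(\eps)$ of $p(\cdot,\Kg)$, so $\omega_\delta^2$ has
multiplicity two. The bound on the slope gives
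$\omega_\pm-\omega_\delta=O(|\xig|)$. By \eqref{eq:sym}, the Taylor expansion of
$p\pm|q|=0$ at $(\omega_\delta,\Kg)$ is
\[
\partial_\omega p(\omega_\delta,\Kg)\,(\omega_\pm-\omega_\delta)
\pm\gamma(\omega_\delta)|\xig|=O(|\xig|^2).
\]
Here $|\partial_\omega p(\omega_\delta,\Kg)|=3L+O(\eps)=\sqrt3+O(\eps)$. Hence
$(\Kg,\omega_\delta^2)$ is a Dirac point of slope $2\omega_\delta(\pi+O(\eps))$.
Complex conjugation gives the same result at $-\Kg$, and the estimates of the
theorem follow from $\omega_n^*\eps=O(\lambda_n^*\delta)$. \qed

\section{Guided modes in the truncated domains}\label{sec:guided}

Throughout this section, we write $E=3\cos\omega L$.

\subsection{Proof of Theorem~\ref{th:gap}}

We first recall the standard reason why the cut plays no role. Let $\omega^2$ be
in the essential spectrum of one of the two operators, and let $(u_j)$ be a
normalized, weakly null Weyl sequence. It is bounded in $H^1$. The domain is
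locally a finite union of convex pieces, so Rellich's theorem shows that
$u_j\to0$ in $L^2$ on bounded sets. Testing the equation against a compactly
supported cut-off of $u_j$ gives the same for $\nabla u_j$. Let $\chi(x)$ be
smooth, equal to $0$ for $x<L$ and to $1$ for $x>2L$. Then $\chi u_j$ is a
function on $\Omega_\delta$, $\|\chi u_j\|\to1$, and $\fa(\chi u_j,\cdot)\to0$ in the
dual of $H^1$. So $\omega^2$ is in the spectrum of the $\beta$-quasi-periodic
Neumann Laplacian in $\Omega_\delta$. By the Floquet--Bloch decomposition, it is an
eigenvalue of $A_\delta(\kg)$ for some $\kg$ with $\kg\cdot\ey\in\beta+\Z$, which we
take in the Brillouin zone.

For such a $\kg$,
\[
|F(\kg)|=|1+e^{2i\pi\kg\cdot\vg_1}(1+e^{2i\pi\beta})|\ge|1-\rho| .
\]
Suppose now that $\omega^2\in I^n_\delta(\beta)$. Then $|E|<1$ and
$(n+1)\delta<1/C_0$, so Proposition~\ref{prop:red} applies to $\Omega_\delta$ if
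$C_0$ is large. The eigenvalues $E\pm|F|$ of the matrix \eqref{eq:bloch} exceed
$C_0(n+1)\delta$ in modulus, whereas $\|T_\delta-T_0\|\le C(n+1)\delta$ with an
absolute constant $C$. For $C_0\ge C$, the matrix $T_\delta$ is invertible, which
is a contradiction. \qed

\subsection{Persistence of a kernel}

In the truncated graphs, the $A$-points lie on the lines $x=(3j+1)L/2$ and the
$B$-points on the lines $x=(3j-1)L/2$. On these lines we write
$U=e^{2i\pi\beta y}a_j$ and $U=e^{2i\pi\beta y}b_j$ respectively. Away from the
cut, \eqref{eq:T0} shows that the amplitudes of $\sin(\omega L)\,T_0U$ are
\begin{equation}\label{eq:chain}
Ea_j-b_j-\rho\,b_{j+1}\qquad\text{and}\qquad Eb_j-a_j-\rho\,a_{j-1}.
\end{equation}
The exchanges $a_j\leftrightarrow b_j$ and $a_j\leftrightarrow b_{j+1}$ are
isometries. Hence $\|T_0U\|\ge(|1-\rho|-|E|)\|U\|$ when $U$ is supported in
$x>2L$, that is, on a closed subspace of finite codimension. As $T_0$ is
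self-adjoint,
\begin{equation}\label{eq:fred}
T_0\ \text{is a Fredholm operator when }\omega^2\in I^n(\beta).
\end{equation}
We pass from $T_0$ to $T_\delta$ by the following form of the intermediate value
theorem. It is the usual crossing argument of spectral flow theory \cite{RoSa}.

\begin{lemma}\label{lem:cross}
Let $S_0(\tau)$, $|\tau|\le\tau_0$, be a smooth family of bounded self-adjoint
operators. Assume that $S_0(0)$ is Fredholm, that $\mathcal N=\ker S_0(0)$ is not
trivial, and that the form of $S_0'(0)$ is definite on $\mathcal N$. Then there
exist $\eta_0,C>0$ with the following property. If $0<\eta\le\eta_0$ and $S(\tau)$
is a continuous self-adjoint family with $\|S(\tau)-S_0(\tau)\|\le\eta$ for all
$\tau$, then $\ker S(\tau)\ne\{0\}$ for some $|\tau|\le C\eta$.
\end{lemma}

\begin{proof}
For small $\tau$ and $\eta$, the block of $S(\tau)$ on $\mathcal N^\perp$ has a
uniformly bounded inverse, and the off-diagonal blocks are $O(|\tau|+\eta)$. The
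Schur complement on $\mathcal N$ is thus a continuous Hermitian matrix of the form
$\tau G+O(\tau^2+\eta)$, where $G$ is definite. If $C$ is large and $\eta_0$ small,
its lowest eigenvalue has opposite signs at $\tau=\pm C\eta$, and so vanishes in
between.
\end{proof}

\subsection{Proof of Theorem~\ref{th:case12}}

For $t=0$, all the edges have length $L$, and those between the lines of
$a_{-1}$ and $b_0$ have weight $\mu$. The vertices of amplitude $a_{-1}$ are free
for $N$ and clamped for $D$. At $\omega=\omega_n^*$ we have $E=0$. By
\eqref{eq:T0} and \eqref{eq:chain}, the kernel of $T_0$ then contains the zigzag
state of \cite{Fujita,Nakada,DF}:
\[
\begin{array}{llll}
\text{for $N$, where $\rho<1$:}&a_{-1}=1/\mu,&a_j=(-\rho)^{j+1},&b_j=0,\\[3pt]
\text{for $D$, where $\rho>1$:}&a_{-1}=0,&a_j=0,&b_j=(-\rho)^{-j},
\end{array}
\qquad(j\ge0).
\]
By \eqref{eq:mono}, $\partial_\omega T_0$ is negative definite. In view of
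\eqref{eq:fred}, Lemma~\ref{lem:cross} applies to $S_0(\tau)=T_0(\omega_n^*+\tau)$,
$|\tau|\le\pi/(4L)$. This family depends on $n$ only through its parity, so the
constants are uniform in $n$. By Proposition~\ref{prop:red}, we may take
$S(\tau)=T_\delta(\omega_n^*+\tau)$ and $\eta=C(n+1)\delta$. We obtain an eigenvalue
$\omega^2$ with $\omega=\omega_n^*+O((n+1)\delta)$. It lies in $I^n_\delta(\beta)$
when $(n+1)\delta$ is small. \qed

\subsection{Proof of Theorem~\ref{th:case3}}

We fix $\lambda=\omega^2\in I^n(\beta)$ and one of the two boundary conditions.
Note that $\rho\in(0,2]\setminus\{1\}$. Let $\cG_t=\cG\cap\{x\ge\alpha(t)\}$.

\begin{lemma}\label{lem:transfer}
Let $t_0\in(0,L)\cup(L,2L)$, and assume that $\cG_{t_0}$ carries a nonzero graph
mode at the frequency $\omega$. Then, for small $\delta$, $\omega^2$ is an
eigenvalue in $\Omega^t_{\delta,1}$ for some $t=t_0+O(\delta)$.
\end{lemma}

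\begin{proof}
We split each truncated edge by a fixed vertex of degree two, placed so that
$\sin\omega L_e\ne0$ for both parts when $t=t_0$. This excludes only finitely many
positions. Proposition~\ref{prop:red} now applies uniformly for $t$ near $t_0$.
The operator $T_0(t_0)$ is Fredholm by \eqref{eq:fred}, and its kernel is not
trivial.

Only the terminal edges depend on $t$, and their lengths have derivative $-1$. By
\eqref{eq:mono}, $\langle\partial_tT_0U,U\rangle>0$ unless $U$ vanishes at both
ends of these edges. A graph mode with this property vanishes on the terminal
edges, hence on the whole truncated edges by uniqueness for the Cauchy problem.
Since $\rho\ne0$, the Kirchhoff conditions then show, from left to right, that
all the $a_j$ and $b_j$ vanish. So $\partial_tT_0$ is definite on $\ker T_0(t_0)$,
and Lemma~\ref{lem:cross} applies with $\tau=t-t_0$ and $\eta=C\delta$.
\end{proof}

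It remains to find $m$ values of $t_0$ for which there is a nonzero graph mode.

\paragraph{Step 1. The characteristic function.} The product
$(1+\rho r)(1+\rho/r)$ equals $(1-\rho)^2>E^2$ at $r=-1$ and tends to $-\infty$ as
$r\to0^-$. It thus equals $E^2$ for some $r\in(-1,0)$, and there is a real pair
$(a,b)\ne(0,0)$ such that
\begin{equation}\label{eq:ab}
Ea=(1+\rho r)\,b,\qquad Eb=(1+\rho/r)\,a .
\end{equation}
The expressions \eqref{eq:chain} vanish on the decaying sequence
$(a_j,b_j)=r^j(a,b)$. As in \cite{DF}, let $\phi$ be the continuous function on
$[0,2L]$ that solves $-\phi''=\omega^2\phi$ on $(0,L)$ and on $(L,2L)$, with
\[
\phi(0)=\frac{\rho a}{2r},\qquad\phi(L)=b,\qquad\phi(2L)=a .
\]
With $\kappa=\omega/(6\sin\omega L)$, formulas \eqref{eq:der} and \eqref{eq:ab}
give
\begin{equation}\label{eq:phi}
\begin{array}{c}
\phi'(0)=\kappa\,b\,(6-\rho^2-\rho/r),\qquad
\phi'(2L)=-2\kappa\,b\,(2-\rho r),\\[4pt]
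\phi'(L^+)=2\phi'(L^-)=2\kappa\,a\,(2-\rho/r).
\end{array}
\end{equation}
Let $M$ be a vertex on the line $x=-L/2$, with ordinate $y_M$. We put the function
$e^{2i\pi\beta y_M}\phi(s)$ at the points of abscissa $\alpha(s)$ of the three edges
issued from $M$, and continue to the right with the amplitudes $(a_j,b_j)$. For
$t>0$, this defines a nonzero continuous function on $\cG_t$. It satisfies the
Kirchhoff condition at all the vertices off the cut, the condition at $M$ being
$\phi'(L^+)=2\phi'(L^-)$. Set $g=\phi$ for $D$ and $g=\phi'$ for $N$. Then every
zero $t_0\in(0,L)\cup(L,2L)$ of $g$ gives a nonzero graph mode on $\cG_{t_0}$.

\paragraph{Step 2. The case $\lambda\ne\lambda_n^*$.} On each of $(0,L)$ and
$(L,2L)$, the function $g$ is a nonzero real sinusoid. Its zeros are simple and
spaced by $\pi/\omega$. Since $L>n\pi/\omega$, each interval contains at least $n$
of them.

As $E\ne0$, \eqref{eq:ab} implies $ab\ne0$. Since $r<0$ and $0<\rho\le2$, the values
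of $\phi$ and the formulas \eqref{eq:phi} show, for both choices of $g$, that
\[
g(0)\,g(2L)<0,\qquad g(L^-)\,g(L^+)>0 .
\]
The total number of zeros is therefore odd, and so it is at least $2n+1$.

\paragraph{Step 3. The case $\lambda=\lambda_n^*$.} Here $E=0$. If $\beta<1/3$, then
$r=-1/\rho$ and $a=0$, so $\phi$ is a nonzero multiple of $\sin\omega_n^*s$ on each
of the two intervals. If $\beta>1/3$, then $r=-\rho$ and $b=0$, and the same holds
with $\cos\omega_n^*s$. The zeros of $g$ in $(0,L)\cup(L,2L)$ are thus the $2n$
points \eqref{eq:tstar} of the stated parity.

\medskip
In both cases, Lemma~\ref{lem:transfer} applied at each zero concludes the proof.
\qed

\begin{remark}
For $\lambda\ne\lambda_n^*$, one may even take $m=3n+1$. Indeed, at least $n$
values $t_0\in(0,L)$ satisfy $\sin\omega(L-t_0)=0$ (for $D$) or
$\cos\omega(L-t_0)=0$ (for $N$). For each of them, we get a graph mode by putting
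$\pm e^{2i\pi\beta y_M}\sin\omega(L-s)$, with opposite signs, on the two truncated
edges issued from $M$, and zero elsewhere. These values are not zeros of $g$.
Otherwise $\phi$ would be proportional to $\sin\omega(L-s)$ on $(0,L)$, whereas
$\phi(L)=b\ne0$.
\end{remark}

\end{document}
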